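\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\conv}{{\mathrm{conv}}}
\newcommand{\Phis}{\Phi_{\mathrm{s}}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
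\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal comparison of the conditions (A1) and (M)]
{Optimal comparison of the conditions (A1) and (M) in anisotropic
generalized Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ast\"o proved that the conditions (A1) and (M) for anisotropic
$\Phi$-functions are equivalent, with a constant that degenerates as the
dimension grows, and left open the case of the conditions (A1-$\Psi$) and
(M-$\Psi$) with a general gauge $\Psi$. We find the optimal constant, which
does not depend on the dimension. We then characterize the growth classes and
the pairs of gauges for which (A1-$\Psi$) implies (M-$\Theta$). For a single
regular gauge, equivalence holds exactly when the two growth bounds differ in
at most one direction at each level. Under $(p,q)$-growth, (A1-$s$) implies
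(M-$\sigma$) exactly when $\sigma\ge sq/p$.
\end{abstract}

\maketitle

\section{Introduction}

Anisotropic generalized Orlicz spaces, or Musielak--Orlicz spaces, are the
natural setting for energies
\[
\int_\Omega \Phi(x,\nabla u)\,dx
\]
whose growth depends both on the point and on the direction of the gradient
\cite{ChlGSW21}. Two integrands to keep in mind are
\[
|\xi|^p+a(x)|\xi_1|^q
\qquad\text{and}\qquad
|\xi|^p+|A(x)\xi|^q,
\]
where $A(x)$ is a possibly degenerate matrix. In the first one the $q$-phase
has a fixed direction, and in the second one its direction may turn with $x$.
This difference will be decisive below.

Averaging and mollification in these spaces rest on a comparison, in small
balls $B$, of the functions
\begin{equation}\label{eq:pm}
\Phi_B^-(\xi):=\operatorname*{ess\,inf}_{x\in B\cap\Omega}\Phi(x,\xi)
\qquad\text{and}\qquad
\Phi_B^+(\xi):=\operatorname*{ess\,sup}_{x\in B\cap\Omega}\Phi(x,\xi).
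\end{equation}
Two kinds of assumption are in use. The first comes from the isotropic theory
\cite{BenHHK21,HarH19,Has15}:
\begin{equation}\tag{A1-$\Psi$}
\Phi_B^+(\beta\xi)\le \Phi_B^-(\xi)+1
\qquad\text{when }\Psi_B^-(\xi)\le \tfrac K{\mu(B)}.
\end{equation}
The second goes back to Chlebicka, Gwiazda and their co-authors, see
\cite{ChlGSW21}, and involves the greatest convex minorant. In the formulation
of \cite{Has23} it reads
\begin{equation}\tag{M-$\Psi$}
\Phi_B^+(\beta\xi)\le (\Phi_B^-)^\conv(\xi)+1
\qquad\text{when }(\Psi_B^-)^\conv(\xi)\le \tfrac K{\mu(B)}.
\end{equation}
The \emph{gauge} $\Psi$ reflects what is known about the function being
averaged. One writes (A1) and (M) if $\Psi=\Phi$, and (A1-$s$) and (M-$s$) if
$\Psi(\xi)=|\xi|^s$. Gauges other than $\Phi$ are needed for sharp
approximation results, see \cite{BorCM24,HasO_pp}.

Clearly (M-$\Psi$) implies (A1-$\Psi$). H\"ast\"o \cite[Theorem~1.2]{Has23}
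proved the converse for $\Psi=\Phi$ and posed the case $\Psi\ne\Phi$ as an
open problem \cite[Section~4]{Has23}. For $\xi\in\Rm$, his proof turns the
constant $\beta$ of (A1) into the constant
$\frac K{K+1}8^{-\lceil\log_2(m+1)\rceil}\beta$ of (M). The closest later work
is that of Borowski, Bousquet, Chlebicka, Lledos and Miasojedow
\cite{BorBCLM}. They consider variants of the two conditions with the constant
outside the function and a gauge of the type $\Phi+|\xi|^{\max\{p,n\}}$. They
prove equivalence for isotropic and orthotropic integrands
\cite[Theorem~4]{BorBCLM}, and show by an example that their conditions are
not equivalent in general. Isotropic versions of (A1) are compared with each
other in \cite{HarHJ_pp}.

We determine exactly what is lost in passing from the first condition to the
second. For $\Psi=\Phi$ the loss is in the constant only, and it is at most a
factor $2$.

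\begin{theorem}\label{thm:constant}
Let $K>0$ and $\beta\in(0,1]$. If a strong $\Phi$-function
$\Phi:\Omega\times\Rm\to[0,\infty]$ satisfies \textup{(A1)} with constants
$(K,\beta)$, then it satisfies \textup{(M)} with constants $(K,\beta_*)$, where
\[
\beta_*:=\frac{\beta}{\min\{2,\;2-\beta+\frac1K\}}.
\]
There is no choice of $K$, $\beta$, $n$ and $m$ for which this statement holds
with a larger $\beta_*$.
\end{theorem}

For other gauges the answer depends on the growth of $\Phi$. In the next three
statements $\Omega\subset\Rn$ is connected, $\mu$ is the Lebesgue measure and
all $\Phi$-functions are even in $\xi$. Let $\Gamma_1\le\Gamma_2$ be strong
$\Phi$-functions on $\Rm$ which do not depend on $x$. They may be anisotropic,
non-doubling or take the value $\infty$. We denote by
$\G(\Gamma_1,\Gamma_2)$ the class of even strong $\Phi$-functions with
$\Gamma_1\le\Phi(x,\cdot)\le\Gamma_2$ for a.e.\ $x\in\Omega$, and set
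\[
U_t:=\{\Gamma_1\le t\}\qquad\text{and}\qquad I_t:=\{\Gamma_2\le t\}.
\]
A ball is \emph{admissible} if it meets $\Omega$ and has measure at most $1$.
Given gauges $\Psi$ and $\Theta$, the vectors that are tested in an admissible
ball $B$ by (A1-$\Psi$) and by (M-$\Theta$) form the sets
\begin{equation}\label{eq:ranges}
C_B:=\bigcup_{\substack{B'\supset B\\ B'\text{ admissible}}}
\big\{\Psi_{B'}^-\le\tfrac1{|B'|}\big\}
\qquad\text{and}\qquad
D_B:=\big\{(\Theta_B^-)^\conv\le\tfrac1{|B|}\big\}.
\end{equation}
Our main result is the following criterion. The gauges may depend on $x$ in a
merely measurable way.

\begin{theorem}\label{thm:criterion}
Let $\Psi$ and $\Theta$ be strong $\Phi$-functions which satisfy
\textup{(A0)}. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $\Phi\in\G(\Gamma_1,\Gamma_2)$ which satisfies
\textup{(A1-$\Psi$)} also satisfies \textup{(M-$\Theta$)}.
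\item[(ii)] There exists $N\ge1$ such that, for all admissible balls $B$, all
$t\ge1$ and all $v\in U_t$,
\[
v\in N(C_B+I_t)
\qquad\text{or}\qquad
D_B\cap U_t\subset N\big(I_t+[-v,v]\big).
\]
\end{enumerate}
If \textup{(ii)} fails, then \textup{(i)} fails for a function $\Phi$ which is
continuous in $(x,\xi)$.
\end{theorem}

H\"ast\"o's problem is the case $\Theta=\Psi$. For a regular gauge the
criterion then turns out not to depend on the gauge at all.

\begin{corollary}\label{cor:rankOne}
Let $\Psi$ be a real-valued strong $\Phi$-function which satisfies
\textup{(A0)} and \textup{(A1)}, for instance one that does not depend on $x$.
Then \textup{(A1-$\Psi$)} and \textup{(M-$\Psi$)} are equivalent for all
$\Phi\in\G(\Gamma_1,\Gamma_2)$ if and only if there exist $N\ge1$ and lines
$\ell_t$ through the origin such that
\begin{equation}\label{eq:rankOne}
U_t\subset NI_t+\ell_t\qquad\text{for all }t\ge1.
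\end{equation}
\end{corollary}

Thus the conditions are equivalent when $m=1$, and when
$|\xi|^p\le\Phi(x,\xi)\le|\xi|^p+|\xi_1|^q$. If $m\ge2$ and the bounds are
isotropic, then equivalence fails for every such gauge, except in the trivial
situation $U_t\subset NI_t$ where the bounds are comparable for large $\xi$.
For power growth we obtain the exact loss in the exponent.

\begin{corollary}\label{cor:powers}
Let $m\ge2$, $1\le p<q<\infty$ and $s,\sigma\in[1,\infty)$. Then
\textup{(A1-$s$)} implies \textup{(M-$\sigma$)} for all
$\Phi\in\G(|\xi|^p,|\xi|^p+|\xi|^q)$ if and only if $\sigma\ge\frac qp\,s$.
\end{corollary}

The main use of (M-$\Psi$) is to derive a Jensen-type inequality. This
consequence survives even when (M-$\Psi$) does not: in
Proposition~\ref{prop:jensen} we obtain it from (A1-$\Psi$) for every gauge,
which extends \cite[Corollary~1.3]{Has23}.

Section~\ref{sect:prelim} collects the facts on $\Phi$-functions that we need.
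Section~\ref{sect:conditions} contains the precise definition of the
conditions, the Jensen-type inequality and the basic properties of $C_B$ and
$D_B$. Theorem~\ref{thm:constant} is proved in Section~\ref{sect:constant},
and Theorem~\ref{thm:criterion} and its corollaries in
Section~\ref{sect:main}.

\section{\texorpdfstring{$\Phi$}{Phi}-functions and convex minorants}
\label{sect:prelim}

For background we refer to \cite{ChlGSW21,HarH19}. Let $\Omega\subset\Rn$ be
open and non-empty, and let $\mu$ be a Borel measure on $\Rn$. Balls in $\Rn$
are open, and $\lambda B$ is the concentric ball with $\lambda$ times the
radius. For a general measure, a ball is called admissible if $\mu(B)\le1$ and
$\mu(B\cap\Omega)>0$. Subsets of $\Rm$ are dilated about the origin and added
in the sense of Minkowski. A set $E\subset\Rm$ is \emph{balanced} if
$\alpha E\subset E$ whenever $|\alpha|\le1$; sums and unions of balanced sets
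are balanced. We write $\co E$ for the convex hull and
$\|\xi\|_E:=\inf\{\lambda>0\,|\,\xi\in\lambda E\}$ for the Minkowski
functional. The next definition is from \cite{Has23}.

\begin{definition}
A function $\Phi:\Omega\times\Rm\to[0,\infty]$ is a \emph{strong
$\Phi$-function}, in symbols $\Phi\in\Phis(\Omega)$, if $\Phi(\cdot,\xi)$ is
measurable for each $\xi$ and, for a.e.\ $x\in\Omega$,
\begin{enumerate}
\item $\Phi(x,\cdot)$ is convex, and continuous as a map into $[0,\infty]$;
\item $\Phi(x,0)=0$, and $\Phi(x,\xi)\to\infty$ as $|\xi|\to\infty$.
\end{enumerate}
\end{definition}

The exceptional sets in \eqref{eq:pm} can be chosen independently of $\xi$.

\begin{lemma}\label{lem:rep}
Let $\Phi\in\Phis(\Omega)$ and let $B$ be admissible. There is a set
$B_0\subset B\cap\Omega$ of full measure, on which \textup{(1)} and
\textup{(2)} hold, such that
\[
\Phi_B^-(\xi)=\inf_{x\in B_0}\Phi(x,\xi)
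\quad\text{and}\quad
\Phi_B^+(\xi)=\sup_{x\in B_0}\Phi(x,\xi)
\qquad\text{for all }\xi\in\Rm.
\]
\end{lemma}

\begin{proof}
First discard the points where (1) or (2) fails. For a rational number $a$ and
a closed ball $Q\subset\Rm$ with rational center and radius, consider the sets
of remaining points $x\in B\cap\Omega$ with
\[
\sup_Q\Phi(x,\cdot)<a
\qquad\text{and with}\qquad
\inf_Q\Phi(x,\cdot)>a.
\]
These countably many sets are measurable by continuity. We obtain $B_0$ by
removing those of them which have measure zero. If $x\in B_0$ and
$\Phi(x,\xi)<a$, then $x$ lies in a set of the first kind with $\xi\in Q$.
This set has positive measure, so $\Phi_B^-(\xi)\le a$. Hence
$\Phi_B^-(\xi)\le\inf_{B_0}\Phi(\cdot,\xi)$. The opposite inequality holds
because $B_0$ has full measure. The supremum is treated in the same way.
\end{proof}

In particular, $\Phi_B^+$ is convex with compact sublevel sets, and $\Phi_B^-$
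is upper semicontinuous, hence Borel. Both satisfy
\begin{equation}\label{eq:inc}
F(\alpha\xi)\le\alpha F(\xi)\qquad\text{for }\alpha\in(0,1].
\end{equation}

The greatest convex minorant of $F:\Rm\to[0,\infty]$ is
\begin{equation}\label{eq:conv}
F^\conv(\xi)=\inf\Big\{\sum_k\alpha_kF(\eta_k)\;\Big|\;
\sum_k\alpha_k\eta_k=\xi,\ \sum_k\alpha_k=1,\ \alpha_k>0\Big\},
\end{equation}
where the sums are finite. Indeed, the right-hand side is a convex minorant of
$F$ and it majorizes every other one. If $F(0)=0$, then $F^\conv$ satisfies
\eqref{eq:inc}. Up to a factor $2$, the minorant can be computed one level at
a time.

\begin{lemma}\label{lem:levels}
Let $F:\Rm\to[0,\infty]$ satisfy $F(0)=0$ and \eqref{eq:inc}. Then
$\{F^\conv<t\}\subset2\co\{F<t\}$ for every $t\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\xi=\sum\alpha_k\eta_k$ be a convex combination with
$\sum\alpha_kF(\eta_k)<t$, and set $\lambda_k:=1+F(\eta_k)/t$. Then
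$F(\eta_k/\lambda_k)<t$ by \eqref{eq:inc}, and $\sum\alpha_k\lambda_k<2$.
Since also $0\in\{F<t\}$,
\[
\frac\xi2=\sum_k\frac{\alpha_k\lambda_k}2\,\frac{\eta_k}{\lambda_k}
\in\co\{F<t\}.\qedhere
\]
\end{proof}

\section{The conditions and their ranges}\label{sect:conditions}

Recall that $\Psi\in\Phis(\Omega)$ satisfies (A0) if there is $\beta_0>0$ with
$\Psi(x,\beta_0\xi)\le1\le\Psi(x,\xi/\beta_0)$ for a.e.\ $x\in\Omega$ and all
unit vectors $\xi$. As observed in \cite{Has23}, this and \eqref{eq:inc} give
\begin{equation}\label{eq:linear}
\Psi_B^-(\xi)\ge(\Psi_B^-)^\conv(\xi)\ge\beta_0|\xi|-1
\qquad\text{for all }\xi\in\Rm.
\end{equation}

\begin{definition}
Let $\Phi,\Psi\in\Phis(\Omega)$, $K>0$ and $\beta\in(0,1]$. We say that $\Phi$
satisfies (A1-$\Psi$) or (M-$\Psi$) \emph{with constants $(K,\beta)$} if the
corresponding statement in the introduction holds for all admissible balls $B$
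and all $\xi\in\Rm$. When no constants are mentioned, we require that for each
$K>0$ this is true for some $\beta$.
\end{definition}

\begin{remark}\label{rem:K}
It suffices to verify either condition for $K=1$. Indeed, if it holds with
constants $(1,\beta)$ and $K\ge1$, then we apply it to $\xi/K$ and find by
\eqref{eq:inc} that it holds with constants $(K,\beta/K)$.
\end{remark}

By \eqref{eq:conv}, the condition (M-$\Psi$) involves two unrelated
decompositions of $\xi$, one for $\Phi_B^-$ and one for $\Psi_B^-$. If the same
decomposition is used for both, then the resulting condition is always
equivalent to (A1-$\Psi$). The proof, like that of Lemma~\ref{lem:levels},
pulls vectors back along rays into a sublevel set. This is in the spirit of
the linear extension outside a sublevel set used in \cite[Section~4]{Has23}.

\begin{proposition}[Jensen-type inequality]\label{prop:jensen}
Let $\Phi,\Psi\in\Phis(\Omega)$. If \textup{(A1-$\Psi$)} holds with constants
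$(K,\beta)$, then
\begin{equation}\label{eq:jensen}
\Phi_B^+\Big(\frac\beta2\int\eta\,d\nu(\eta)\Big)\le\int\Phi_B^-\,d\nu+1
\qquad\text{when }\int\Psi_B^-\,d\nu\le\frac K{\mu(B)},
\end{equation}
for all admissible $B$ and all Borel probability measures $\nu$ on $\Rm$ with
finite first moment. Conversely, \eqref{eq:jensen} implies
\textup{(A1-$\Psi$)} with constants $(K,\frac\beta2)$. It also implies that
\[
\Phi_B^+\Big(\frac\beta2\fint_Bf\,d\mu\Big)\le\fint_B\Phi(x,f)\,d\mu+1
\]
for admissible $B\subset\Omega$ and $f\in L^1_\mu(B;\Rm)$ with
$\int_B\Psi(x,f)\,d\mu\le K$.
\end{proposition}

\begin{proof}
Set $L:=K/\mu(B)$, $\lambda:=1+\Psi_B^-/L$ and
$\Lambda:=\int\lambda\,d\nu\in[1,2]$. For $\nu$-a.e.\ $\eta$ we have
$\lambda(\eta)<\infty$ and $\Psi_B^-(\eta/\lambda(\eta))\le L$. Hence
(A1-$\Psi$) and \eqref{eq:inc} give
\[
\lambda(\eta)\,\Phi_B^+\Big(\frac{\beta\eta}{\lambda(\eta)}\Big)
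\le\Phi_B^-(\eta)+\lambda(\eta).
\]
Jensen's inequality for the lower semicontinuous convex function $\Phi_B^+$
and the probability measure $\lambda\,d\nu/\Lambda$ now yields
\[
\Phi_B^+\Big(\frac\beta\Lambda\int\eta\,d\nu\Big)
\le\frac1\Lambda\int\Phi_B^-\,d\nu+1,
\]
and \eqref{eq:jensen} follows. For the converse take a Dirac measure. For the
last claim let $\nu$ be the distribution of $f$ under $\mu/\mu(B)$ on $B$, and
use Lemma~\ref{lem:rep} for $\Phi$ and for $\Psi$.
\end{proof}

We next turn to the sets \eqref{eq:ranges}, in the setting of
Theorem~\ref{thm:criterion}. The sets $I_t\subset U_t$ are compact, convex and
balanced neighborhoods of the origin, and they increase with $t$. The set
$D_B$ is convex and balanced. The set $C_B$ is balanced and decreases as $B$
increases, but it need not be convex. We abbreviate
$R_B:=\{\Psi_B^-\le1/|B|\}$. By \eqref{eq:linear} for $\Psi$ and $\Theta$, and
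since $U_t\subset tU_1$ for $t\ge1$, we can fix $c_0\ge1$ such that
\begin{equation}\label{eq:c0}
C_B\cup D_B\subset\tfrac{c_0}{|B|}I_1
\qquad\text{and}\qquad
U_t\subset c_0tI_1
\end{equation}
for all admissible $B$ and $t\ge1$.

\begin{lemma}\label{lem:ranges}
In the setting of Theorem~\ref{thm:criterion} the following hold.
\begin{enumerate}
\item[(a)] If $\Phi$ satisfies \textup{(A1-$\Psi$)} with constants
$(1,\beta)$, then $\Phi_B^+(\beta\xi)\le\Phi_B^-(\xi)+1$ for all admissible
$B$ and all $\xi\in C_B$.
\item[(b)] If $B_1$ and $B_2$ are intersecting admissible balls with radii
$r_1\le\lambda r_2$, where $\lambda\ge1$, then
$C_{B_2}\subset c_0(3\lambda)^n(C_{B_1}+I_1)$.
\item[(c)] If $\Psi$ is real-valued, then each compact subset of $\Rm$ is
contained in $R_B$ for some admissible $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (a) holds since $\Phi_B^+\le\Phi_{B'}^+$ and $\Phi_{B'}^-\le\Phi_B^-$
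when $B\subset B'$.

For (b), let $\xi\in R_{B'}$ with $B'\supset B_2$ admissible. The ball
$B'':=3\lambda B'$ contains $B_1$. If $|B''|\le1$, then
$(3\lambda)^{-n}\xi\in R_{B''}\subset C_{B_1}$ by \eqref{eq:inc}. Otherwise
$1/|B'|<(3\lambda)^n$, and $\xi\in c_0(3\lambda)^nI_1$ by \eqref{eq:c0}.

For (c), choose $L\ge1$ such that the maximum of $\Psi(x,\cdot)$ over the
compact set is at most $L$ for all $x$ in a set of positive measure. Then take
a ball with $|B|\le1/L$ which meets this set in positive measure.
\end{proof}

\section{Equivalence with the optimal constant}\label{sect:constant}

Throughout this section $W:=\min\{2,2-\beta+\frac1K\}$, so that $W\ge1$ and
$\beta_*=\beta/W$. We begin with the example which shows that this constant
cannot be improved. It is isotropic, so anisotropy does not affect the optimal
constant.

\begin{example}\label{ex:constant}
Let $\mu$ be the Lebesgue measure and $\beta'>\beta/W$. For $L\in(K,K+1]$ set
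\[
g:=\max\{1,\beta L\}\qquad\text{and}\qquad\tau:=1+\frac{K+1-g}L\ge1.
\]
Since $\tau\to W$ as $L\to K$, we can fix $L$ with $\beta'\tau>\beta$. Let
$G(t):=gt+N(t-1)_+$, where $N>0$ is so large that $G(\beta'\tau/\beta)>K+1$,
and put
\[
\phi_1(t):=G(t/\beta),\qquad\phi_2(t):=(G(t)-1)_+,\qquad\phi_3(t):=Lt.
\]
Then $\phi_i(\beta t)\le G(t)$ for all $i$ and $t$. Moreover,
$G(t)\le\phi_j(t)+1$ if $j\in\{1,2\}$, and also if $j=3$ and $t\le1$.

Let $r<r_1$ be the radii of the balls of measure $K/L$ and $1$, and set
$\delta:=r_1-r$. On $\Omega:=\{x_1<0\}\cup\{x_1>2r\}$ let $\Phi(x,\xi)$ equal
$\phi_1(|\xi|)$ for $x_1\le-\delta$, $\phi_2(|\xi|)$ for $-\delta<x_1<0$, and
$\phi_3(|\xi|)$ for $x_1>2r$. If $B$ meets only one of the two half-spaces,
then $\Phi_B^+(\beta\xi)\le\Phi_B^-(\xi)+1$ for all $\xi$. If it meets both,
then $K/|B|<L$. So if $\Phi_B^-(\xi)=\phi_j(|\xi|)\le K/|B|$, then
$j\in\{1,2\}$ or $|\xi|<1$, and the same inequality holds. Thus (A1) holds
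with constants $(K,\beta)$.

Now take a ball $B$ of measure $1$ which meets all three regions in positive
measure. We write $\tau=(1-\alpha)\cdot1+\alpha(1+\frac{\tau-1}\alpha)$, use
$\phi_2$ at the first point and $\phi_3$ at the second, and let $\alpha\to0$.
This gives
\[
(\Phi_B^-)^\conv(\tau e_1)\le g-1+L(\tau-1)=K.
\]
But $\Phi_B^+(\beta'\tau e_1)\ge G(\beta'\tau/\beta)>K+1$, so (M) does not
hold with constants $(K,\beta')$.
\end{example}

The positive part is reduced to a one-dimensional problem by passing to the
support functions of the sublevel sets.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Optimality was shown in Example~\ref{ex:constant}. Assume (A1) with constants
$(K,\beta)$. Fix an admissible ball $B$, let $B_0$ be as in
Lemma~\ref{lem:rep} and set $L:=K/\mu(B)\ge K$. Fix also $z\in\Rm$. For
$t\ge0$ and $x\in B_0$ define
\[
h(t):=\max\{z\cdot\eta\,|\,\Phi_B^+(\beta\eta)\le t\}
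\quad\text{and}\quad
h_x(t):=\max\{z\cdot\eta\,|\,\Phi(x,\eta)\le t\}.
\]
These functions are finite, non-negative, non-decreasing and concave, hence
continuous on $(0,\infty)$. From $\Phi(x,\cdot)\le\Phi_B^+$ and from (A1) we
obtain
\[
\beta h(t)\le h_x(t)\le h(t+1)\qquad\text{for }t\in[0,L].
\]
Set
\[
\kappa:=\inf_{0\le u<L}\frac{h(L+1)-\beta h(u)}{L-u}\ge0.
\]
If $u<L<t$, then concavity gives
\[
\frac{h_x(t)-h_x(L)}{t-L}\le\frac{h_x(L)-h_x(u)}{L-u}
\le\frac{h(L+1)-\beta h(u)}{L-u}.
\]
Therefore $h_x(t)\le h(\min\{t,L\}+1)+\kappa(t-L)_+$ for all $t\ge0$. The
right-hand side is continuous in $t$ and independent of $x$, and
$z\cdot\eta\le h_x(\Phi(x,\eta))$ when $\Phi(x,\eta)$ is finite. Taking the
infimum over $x\in B_0$, we conclude that
\begin{equation}\label{eq:support}
z\cdot\eta\le h(\min\{t,L\}+1)+\kappa(t-L)_+
\qquad\text{if }t=\Phi_B^-(\eta)<\infty.
\end{equation}

We next claim that
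\begin{equation}\label{eq:oneD}
h(u+1)+\kappa(t-u)\le W h(t+1)\qquad\text{for }0\le u\le t\le L.
\end{equation}
As functions of $t$, the left-hand side is affine and the right-hand side is
concave. The inequality is clear for $t=u$, so it suffices to consider $t=L$.
The definition of $\kappa$ gives $\kappa L\le h(L+1)$. Hence the left-hand
side is at most $2h(L+1)$. We also have
\[
\kappa(L-u-1)\le h(L+1)-\beta h(u+1).
\]
This follows from the definition of $\kappa$ if $u+1<L$, and from the signs of
the two sides otherwise. Together with $\kappa\le h(L+1)/K$, it yields
\begin{align*}
h(u+1)+\kappa(L-u)
&\le(1-\beta)h(u+1)+(1+\tfrac1K)h(L+1)\\
&\le(2-\beta+\tfrac1K)h(L+1).
\end{align*}
This proves \eqref{eq:oneD}.

Now let $S:=(\Phi_B^-)^\conv(\xi)\le L$. Consider a convex combination
$\xi=\sum\alpha_k\eta_k$ with $t_k:=\Phi_B^-(\eta_k)<\infty$, and set
\[
t:=\sum_k\alpha_kt_k
\qquad\text{and}\qquad
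u:=\sum_k\alpha_k\min\{t_k,L\}\le\min\{t,L\}.
\]
By \eqref{eq:support}, the concavity of $h$ and \eqref{eq:oneD},
\[
z\cdot\xi\le h(u+1)+\kappa(t-u)\le Wh(\min\{t,L\}+1)+\kappa(t-L)_+.
\]
By \eqref{eq:conv} we may let $t\to S$, and so $z\cdot\xi\le Wh(S+1)$. Since
$z$ was arbitrary, no hyperplane separates $\xi/W$ strictly from the compact
convex set $\{\eta\,|\,\Phi_B^+(\beta\eta)\le S+1\}$. Thus $\xi/W$ belongs to
this set, which is (M) with constants $(K,\beta/W)$.
\end{proof}

\begin{remark}
The proof uses only one ball at a time. If the term $+1$ in (A1) is replaced
by $+\epsilon$, we may apply it to $\Phi/\epsilon$ and obtain (M) with
$+\epsilon$ and with the constant $\beta/(2-\beta+\frac\epsilon K)$. For
$\beta=1-\epsilon$ this is $1-O(\epsilon)$. Hence convexification also
preserves, up to a constant factor, the modulus in conditions of this form
where $\epsilon\to0$ with the radius of the ball; compare the vanishing (A1)
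condition of \cite{HasO22}.
\end{remark}

\section{Comparison of conditions for general gauges}\label{sect:main}

From now on $\Omega$ is connected, $\mu$ is the Lebesgue measure and all
$\Phi$-functions are even. We first illustrate the obstruction with a double
phase integrand. As in \cite[Example~4.1]{Has23}, which is based on an idea of
Nayar, two vectors that are cheap at different points have an expensive
average. Here the two cheap directions are so close to each other that
(A1-$s$) cannot tell them apart.

\begin{example}\label{ex:double}
Let $m\ge2$, $1\le p<q$, $s\ge1$ and $1\le\sigma<sq/p$; in particular
$\sigma=s$ is allowed. Choose $\epsilon>0$ with $(1+\epsilon)\sigma<sq/p$ and
set $\gamma:=(1+\epsilon)\frac ns(1-\frac pq)$. In the unit ball $\Omega$ let
\[
\Phi(x,\xi):=|\xi|^p+\big(\tfrac13Q(x,\xi)\big)^q,
\qquad
Q(x,\xi):=\big|\xi_1-|x|^\gamma\xi_2\big|+|x|^{\gamma+\epsilon}|\xi_2|.
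\]
Then $\Phi$ is doubling and belongs to $\G(|\xi|^p,|\xi|^p+|\xi|^q)$.

Let $x,y\in B\cap\Omega$, where $B$ has radius $r$. If
$|x-y|\le\frac12|y|^{1+\epsilon}$, then $|x|\approx|y|$ and
$\big||x|^\gamma-|y|^\gamma\big|\lesssim|y|^{\gamma+\epsilon}$, so that
$Q(x,\xi)\lesssim Q(y,\xi)$. Otherwise
$|x|+|y|\lesssim|x-y|^{1/(1+\epsilon)}$. In both cases
\[
Q(x,\xi)\lesssim Q(y,\xi)+r^{\gamma/(1+\epsilon)}|\xi|.
\]
If $|\xi|^s\le1/|B|$, then the $q$th power of the last term equals
$(r^{n/s}|\xi|)^{q-p}|\xi|^p\lesssim|\xi|^p$. Hence
$\Phi(x,\xi)\lesssim\Phi(y,\xi)$ for such $\xi$, and (A1-$s$) follows from
\eqref{eq:inc} and Remark~\ref{rem:K}.

Next let $B:=B(0,r)$ and $\tau:=|B|^{-1/\sigma}$. The vector $\tau e_1$ is the
midpoint of $2\tau(e_1+r^{-\gamma}e_2)$ and $-2\tau r^{-\gamma}e_2$. We
evaluate $\Phi$ at the first vector as $|x|\to r$ and at the second as
$x\to0$. Since $\gamma p<n(q-p)/\sigma$, we get
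\[
(\Phi_B^-)^\conv(\tau e_1)\lesssim(\tau r^{-\gamma})^p+(\tau r^\epsilon)^q
=o(\tau^q)\qquad\text{as }r\to0.
\]
On the other hand $\Phi_B^+(\beta\tau e_1)\ge(\beta\tau/3)^q$ for every
$\beta>0$. Thus (M-$\sigma$) fails.
\end{example}

The next proposition produces a similar turning direction whenever condition
(ii) of Theorem~\ref{thm:criterion} fails. The turning takes place at a single
scale, but it has to be compatible with (A1-$\Psi$) in balls of all sizes.

\begin{proposition}\label{prop:block}
Suppose that condition \textup{(ii)} of Theorem~\ref{thm:criterion} fails, and
let $\lambda\ge1$. Then there exist $t\ge1$, an admissible ball $B$, vectors
$v\in U_t$ and $d\in D_B\cap U_t$, and norms $\|\cdot\|_x$ on $\Rm$,
$x\in\Rn$, with the following properties.
\begin{enumerate}
\item[(a)] The ball $3B$ is admissible and $|\Omega\cap(3B\setminus2B)|>0$.
\item[(b)] The map $(x,\xi)\mapsto\|\xi\|_x$ is continuous and
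$\|\xi\|_x\le\|\xi\|_{I_t}$.
\item[(c)] If $x\in B$, then $\|v\|_x\le1$ and $\|d\|_x=\lambda$. If
$x\notin2B$, then $\|v+d\|_x\le1$.
\item[(d)] If $B'$ is admissible, $x,y\in B'$ and $\xi\in C_{B'}$, then
$\|\xi\|_y\le3\max\{1,\|\xi\|_x\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\Lambda:=c_0(12\lambda)^n$. Choose $N\ge\lambda(\Lambda+\lambda+1)$ so
large that $3^nc_0/N<\min\{1,|\Omega|\}$. Since (ii) fails, there are an
admissible ball $B$, a level $t\ge1$ and vectors $v\in U_t$ and
$d\in D_B\cap U_t$ with
\begin{equation}\label{eq:bad}
v\notin N(C_B+I_t)
\end{equation}
and $d\notin N(I_t+[-v,v])$. In particular $d\notin NI_1$, so $|B|<c_0/N$ by
\eqref{eq:c0}. Hence $3B$ is admissible and does not contain $\Omega$. Since
$\Omega$ is connected and meets $B$, it meets the interior of
$3B\setminus2B$. This proves (a).

We multiply $d$ by a number in $(0,1)$ so that $\|d\|_{I_t+[-v,v]}=\lambda$.
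The new vector, still denoted by $d$, belongs to $D_B\cap U_t$. After
replacing $v$ by $-v$ if necessary, we can write
\[
d=\lambda(b+av)\qquad\text{with }b\in I_t\text{ and }a\in[0,1].
\]
For $\theta\in[0,1]$ define
\[
w_\theta:=v+\theta d=(1+\theta\lambda a)v+\theta\lambda b
\qquad\text{and}\qquad
P_\theta:=I_t+[-w_\theta,w_\theta].
\]
Let $r$ be the radius of $B$, and set
\[
\theta(x):=\min\{1,\tfrac1r\dist(x,B)\}
\qquad\text{and}\qquad
\|\xi\|_x:=\|\xi\|_{P_{\theta(x)}}.
\]
Then (c) and the inequality in (b) hold by construction.

From $v=(w_\theta-\theta\lambda b)/(1+\theta\lambda a)$ we see that
\begin{equation}\label{eq:inP}
\tfrac1\lambda v\in P_\theta
\quad\text{and}\quad
av\in P_\theta
\qquad\text{for every }\theta\in[0,1],
\end{equation}
because in both cases the coefficients of $w_\theta$ and $b$ lie in $[-1,1]$.
Thus $d=\lambda(b+av)\in2\lambda P_\theta$ for every $\theta$. Since
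$w_\theta-w_{\theta'}=(\theta-\theta')d$, it follows that
\begin{equation}\label{eq:lipschitz}
P_\theta\subset(1+2\lambda|\theta-\theta'|)P_{\theta'}
\qquad\text{for all }\theta,\theta'\in[0,1].
\end{equation}
This gives the continuity in (b). To prove (d), we denote the radius of $B'$
by $r'$ and distinguish two cases.

\textbf{Case 1: $r'\le\frac r{2\lambda}$ or $B'\cap2B=\emptyset$.} Then
$|\theta(x)-\theta(y)|\le\frac1\lambda$, and $\|\xi\|_y\le3\|\xi\|_x$ by
\eqref{eq:lipschitz}.

\textbf{Case 2: $r'>\frac r{2\lambda}$ and $B'\cap2B\ne\emptyset$.} We apply
Lemma~\ref{lem:ranges}(b) to $2B$ and $B'$, with $4\lambda$ in place of
$\lambda$. Since $C_{2B}\subset C_B$, this gives
$C_{B'}\subset\Lambda(C_B+I_t)$. As $C_{B'}$ is balanced, we may divide $\xi$
by $\max\{1,\|\xi\|_x\}$. It is therefore enough to show that
\[
P_\theta\cap\Lambda(C_B+I_t)\subset3P_{\theta'}
\qquad\text{for all }\theta,\theta'\in[0,1].
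\]
Let $\xi$ belong to the set on the left. Then $\xi=b'+\alpha w_\theta$ with
$b'\in I_t$ and $|\alpha|\le1$, that is,
\[
\xi=b'+\alpha\theta\lambda b+\alpha'v,
\qquad\text{where }\alpha':=\alpha(1+\theta\lambda a).
\]
Hence
\[
\alpha'v\in\Lambda C_B+(\Lambda+1+\lambda)I_t
\subset(\Lambda+\lambda+1)(C_B+I_t).
\]
The set $C_B+I_t$ is balanced, so \eqref{eq:bad} and the choice of $N$ force
$|\alpha'|<\frac1\lambda$. Since $a\ge0$, also $|\alpha|<\frac1\lambda$. Thus
$\alpha\theta\lambda b\in I_t$, and $\alpha'v\in P_{\theta'}$ by
\eqref{eq:inP}. All three terms of $\xi$ lie in $P_{\theta'}$, so
$\xi\in3P_{\theta'}$.
\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\textbf{(ii) implies (i).} Let $\Phi\in\G(\Gamma_1,\Gamma_2)$ satisfy
(A1-$\Psi$) with constants $(1,\beta)$. Fix an admissible ball $B$ and
$t\ge1$, and set
\[
E:=\{\Phi_B^+\le t\}\qquad\text{and}\qquad V:=\{\Phi_B^-<t\}.
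\]
Both sets are balanced, $E$ is convex, $I_t\subset E$ and $\co V\subset U_t$.
We first show that
\begin{equation}\label{eq:absorb}
V\cap\lambda(C_B+I_t)\subset\tfrac{5\lambda}\beta E
\qquad\text{for every }\lambda\ge1.
\end{equation}
Let $v=\lambda(\zeta+b)\in V$ with $\zeta\in C_B$ and $b\in I_t$. By
Lemma~\ref{lem:rep} there is $x\in B_0$ with $\Phi(x,v)<t$. Then
\[
\Phi_B^-(\tfrac\zeta2)\le\Phi(x,\tfrac\zeta2)
\le\tfrac12\Phi(x,\tfrac v\lambda)+\tfrac12\Phi(x,-b)\le t.
\]
Lemma~\ref{lem:ranges}(a) gives $\Phi_B^+(\beta\zeta/2)\le t+1\le2t$, so
$\zeta\in\frac4\beta E$ by \eqref{eq:inc}. Since $b\in E$, this proves
\eqref{eq:absorb}.

Next we show that
\begin{equation}\label{eq:hull}
D_B\cap\co V\subset\tfrac{11N^2}\beta E.
\end{equation}
If $V\subset N(C_B+I_t)$, this follows from \eqref{eq:absorb} and the
convexity of $E$. Otherwise take $v\in V\setminus N(C_B+I_t)$. The set
$N(C_B+I_t)$ is a neighborhood of the origin, so by halving $v$ a suitable
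number of times we may assume in addition that $v\in2N(C_B+I_t)$. Then
$v\in\frac{10N}\beta E$ by \eqref{eq:absorb}. The second alternative in (ii)
must hold for this $v$, and so
\[
D_B\cap U_t\subset N(I_t+[-v,v])\subset N(1+\tfrac{10N}\beta)E.
\]
Thus \eqref{eq:hull} holds in this case too.

Now let $\xi\in D_B$. We may assume that $t:=(\Phi_B^-)^\conv(\xi)+1$ is
finite. For this $t$, Lemma~\ref{lem:levels} gives $\xi/2\in D_B\cap\co V$. By
\eqref{eq:hull},
\[
\Phi_B^+\big(\tfrac\beta{22N^2}\xi\big)\le(\Phi_B^-)^\conv(\xi)+1.
\]
In view of Remark~\ref{rem:K}, $\Phi$ satisfies (M-$\Theta$).

\smallskip
\textbf{(i) implies (ii).} Suppose that (ii) fails. We superpose a sequence of
the norms from Proposition~\ref{prop:block}, scaled so that they do not
interfere with each other. Let $j\ge1$ and suppose that
$t_1,\dots,t_{j-1}$ have been chosen. Set
\[
\epsilon_j:=\frac1{2c_0(1+t_1+\dots+t_{j-1})}\le\frac1{2j},
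\]
and let $t_j$, $B_j$, $v_j$, $d_j$ and $\|\cdot\|_{j,x}$ be given by the
proposition with $\lambda=j/\epsilon_j^2$. Define
\[
H_j(x,\xi):=t_j\big(\epsilon_j\|\xi\|_{j,x}-1\big)_+
\quad\text{and}\quad
\Phi(x,\xi):=\max\Big\{\Gamma_1(\xi),\ \sup_jH_j(x,\xi)\Big\}.
\]
By (b), $H_j(x,\cdot)$ vanishes on $\epsilon_j^{-1}I_1$. So only finitely many
$H_j$ are non-zero when $\xi$ stays in a bounded set. It follows that $\Phi$
is an even strong $\Phi$-function which is continuous in $(x,\xi)$. If
$\|\xi\|_{I_t}>1$, then $\Gamma_2(\xi)\ge t\|\xi\|_{I_t}$ by \eqref{eq:inc}.
Together with (b), this gives $H_j\le\Gamma_2$. Hence
$\Phi\in\G(\Gamma_1,\Gamma_2)$.

Let $B'$ be admissible, $x,y\in B'\cap\Omega$ and $\xi\in R_{B'}$. Property
(d), applied to $\epsilon_j\xi\in C_{B'}$, gives $H_j(y,\xi/3)\le H_j(x,\xi)$
for every $j$. Hence $\Phi(y,\xi/3)\le\Phi(x,\xi)$, and $\Phi$ satisfies
(A1-$\Psi$) by Remark~\ref{rem:K}.

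It remains to show that (M-$\Theta$) fails. Fix $j$. We claim that
$\Phi(x,\zeta)\le t_j$ in each of the two cases
\[
\zeta=-\epsilon_jv_j,\ \ x\in B_j
\qquad\text{and}\qquad
\zeta=\epsilon_j(v_j+d_j),\ \ x\notin2B_j.
\]
In both cases $H_j(x,\zeta)=0$ by (c), and $\Gamma_1(\zeta)\le t_j$ since
$\zeta\in2\epsilon_jU_{t_j}\subset U_{t_j}$. By (b) and \eqref{eq:c0},
\[
\|\zeta\|_{i,x}\le\|\zeta\|_{I_1}\le2c_0\epsilon_jt_j
\qquad\text{for every }i.
\]
If $i<j$, then $H_i(x,\zeta)\le(2c_0\epsilon_jt_i)t_j\le t_j$. If $i>j$, then
$\epsilon_i\|\zeta\|_{i,x}\le2c_0\epsilon_it_j\le1$, so $H_i(x,\zeta)=0$. The
claim is proved.

By (a), we conclude that $\Phi_{3B_j}^-\le t_j$ at both vectors $\zeta$. Their
midpoint is $\epsilon_jd_j/2$. Hence $\eta_j:=3^{-n}\epsilon_jd_j/2$ satisfies
\[
(\Phi_{3B_j}^-)^\conv(\eta_j)\le t_j
\quad\text{and}\quad
(\Theta_{3B_j}^-)^\conv(\eta_j)\le3^{-n}(\Theta_{B_j}^-)^\conv(d_j)
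\le\tfrac1{|3B_j|}.
\]
On the other hand, $\|d_j\|_{j,x}=j/\epsilon_j^2$ for $x\in B_j$, so
\[
\Phi_{3B_j}^+(\beta\eta_j)\ge t_j\Big(\frac{\beta j}{2\cdot3^n}-1\Big).
\]
For each $\beta>0$ this exceeds $2t_j\ge t_j+1$ when $j$ is large. Thus $\Phi$
does not satisfy (M-$\Theta$).
\end{proof}

For the first corollary we use the criterion in a ball whose range $C_B$ is
just too small to cover the level set $U_t$.

\begin{proof}[Proof of Corollary~\ref{cor:rankOne}]
Since (M-$\Psi$) always implies (A1-$\Psi$), we have to show that
\eqref{eq:rankOne} is equivalent to (ii) with $\Theta=\Psi$.

Assume \eqref{eq:rankOne}, and let $\Psi$ satisfy (A1) with constants
$(1,\beta)$. By Theorem~\ref{thm:constant},
$\Psi_B^+(\beta\xi/2)\le2/|B|$ for $\xi\in D_B$. Hence
$D_B\subset\frac4\beta R_B\subset\frac4\beta C_B$. Let $w$ span $\ell_t$, and
write $v,d\in U_t$ as
\[
v=Nb+\alpha w\quad\text{and}\quad d=Nb'+\alpha'w
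\qquad\text{with }b,b'\in I_t.
\]
If $|\alpha'|\le|\alpha|$, then $d\in2NI_t+[-v,v]$, and otherwise
$v\in2NI_t+[-d,d]$. So for a given $v\in U_t$, either every $d\in D_B\cap U_t$
lies in $2N(I_t+[-v,v])$, or $v\in2NI_t+\frac4\beta C_B$. This is (ii) with
the constant $\max\{2N,4/\beta\}$.

Assume conversely that (ii) holds, and fix $t\ge1$. By
Lemma~\ref{lem:ranges}(c), there is an admissible ball $B$ with
$U_t\subset N(C_B+I_t)$. We replace $B$ by the largest ball $2^kB$, $k\ge0$,
which is admissible and has this property. If $2B$ is not admissible, then
$|B|>2^{-n}$, and \eqref{eq:c0} gives $U_t\subset N(2^nc_0+1)I_t$.

Suppose then that $2B$ is admissible, and choose
$v\in U_t\setminus N(C_{2B}+I_t)$. If $B'\supset2B$ is admissible, then
$C_{B'}\subset C_{2B}$, so the second alternative in (ii) holds for $B'$ and
$v$. Since $R_{B'}\subset D_{B'}$, the union over all such $B'$ gives
\[
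C_{2B}\cap U_t\subset NI_t+\R v.
\]
By Lemma~\ref{lem:ranges}(b), $C_B\subset6^nc_0(C_{2B}+I_t)$. Hence
$U_t\subset N'(C_{2B}+I_t)$ with $N':=N(6^nc_0+1)$. Write $\xi\in U_t$ as
$N'(\zeta+b)$ with $\zeta\in C_{2B}$ and $b\in I_t$. Then
$\frac\zeta2=\frac12(\frac\xi{N'}-b)\in C_{2B}\cap U_t$, and so
\[
\xi\in N'(2N+1)I_t+\R v.
\]
In both cases \eqref{eq:rankOne} holds with a constant independent of $t$.
\end{proof}

The second half of this proof does not use (A1) of $\Psi$. Thus
\eqref{eq:rankOne} is necessary for every real-valued gauge which satisfies
(A0).

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Let $\BB$ be the closed unit ball of $\Rm$. For $t\ge1$ we have
\[
U_t=t^{\frac1p}\BB,\qquad
\tfrac12t^{\frac1q}\BB\subset I_t\subset t^{\frac1q}\BB,\qquad
C_B=|B|^{-\frac1s}\BB,\qquad
D_B=|B|^{-\frac1\sigma}\BB.
\]
Let $\sigma\ge sq/p$. If $t\le|B|^{-p/s}$, then $U_t\subset C_B$. Otherwise
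$t^{1/q}\ge|B|^{-1/\sigma}$, and $D_B\subset2I_t$. Thus (ii) holds with $N=2$.

If $\sigma<sq/p$, choose $\gamma\in(\frac ps,\frac q\sigma)$ and set
\[
t:=|B|^{-\gamma},\qquad v:=t^{\frac1p}e_1\in U_t,\qquad
d:=\min\{|B|^{-\frac1\sigma},t^{\frac1p}\}\,e_2\in D_B\cap U_t.
\]
As $|B|\to0$, both $|v|/(|B|^{-1/s}+t^{1/q})$ and $|d|/t^{1/q}$ tend to
infinity. Since $d$ is orthogonal to $v$, (ii) fails for every $N$. The claim
follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
Without growth restrictions, no choice of gauges repairs the implication. Let
$m\ge2$, let $\Psi$ and $\Theta$ satisfy (A0), and let $\Theta$ be
real-valued. Take $\Gamma_1(\xi):=|\xi|$ and
$\Gamma_2(\xi):=|\xi|/(1-|\xi|)_+$, so that $U_t=t\BB$ and $I_t\subset\BB$.
Given $N$, Lemma~\ref{lem:ranges}(c) applied to $\Theta$ provides an
admissible ball with $2Ne_2\in D_B$. For large $t$, the vector $v=te_1$
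violates both alternatives in (ii). Hence there is a function $\Phi$ which
satisfies (A0) and (A1-$\Psi$) but not (M-$\Theta$).
\end{remark}

\end{document}
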